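\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\bk}{\boldsymbol k}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\T}{{\mathsf T}}
\newcommand{\law}{\xrightarrow{\ \mathrm{Law}\ }}
\newcommand{\as}{\xrightarrow{\ \mathrm{a.s.}\ }}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{A Short Proof of the Limit Theorems for\\ Level Set Estimators of Anisotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
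\maketitle

\begin{abstract}
Let $X(t)=Z(At)$, $t\in\R^2$, where $Z$ is an isotropic Gaussian field and $A$ is positive definite. Berzin proved that Wschebor's estimators of the anisotropy of $X$, computed from one level curve in a growing square, are almost surely consistent and asymptotically normal with a non-degenerate covariance. We give a short, self-contained proof of this result and of the limit theorems for general level functionals behind it.

The functionals are regularized with the Mehler kernel. All the resulting covariances are values of one function of a $3\times3$ matrix. A single bound on this function gives the strong law, the $L^2$-continuity in the level, and an approximation that is uniform in the window. Normality follows by Gaussian integration by parts. A Cholesky factorization then inverts the estimating equations and shows that the limit is non-degenerate.
\end{abstract}

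\section{Introduction}

This paper gives a short proof of the main results of Berzin \cite{B} on the estimation of anisotropy from a level curve. The model is the affine field $X(t)=Z(At)$, $t\in\R^2$, where $Z$ is a centred, stationary, isotropic Gaussian field and $A$ is symmetric and positive definite. Let $\lambda_1\ge\lambda_2>0$ be the eigenvalues of $A$, and fix a unit vector $v^\star$. The parameters are $\lambda:=\lambda_2/\lambda_1$ and the angle $\theta\in\,]-\frac\pi2,\frac\pi2]$ for which
\[
v^\star=\cos(\theta)\,v_1+\sin(\theta)\,v_2,
\]
where $(v_1,v_2)$ is a direct orthonormal basis of corresponding eigenvectors. One observes the curve $\{X=u\}$ in the square $T_n:=\,]-n,n[^2$ and forms the integrals
\[
J_f^{(n)}(u):=\frac1{(2n)^2}\int_{T_n\cap\{X=u\}}f\Big(\frac{\nabla X}{|\nabla X|}\Big)\ud\sigma_1 ,
\]
where $\sigma_1$ is arc length and $f$ is a function on the unit circle $S^1$.

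The use of such integrals to detect anisotropy goes back to Caba\~na \cite{Cab}. Their asymptotic normality under uniform mixing is due to Iribarren \cite{Iri}. Wschebor \cite{W} proposed the estimators $(\widehat\lambda_n,\widehat\theta_n)$ studied here and proved their consistency in probability under finite range dependence.

Berzin \cite{B} treated Gaussian fields with integrable covariance. She proved that $J_f^{(n)}(u)$ is $L^2$-continuous in $u$ and deduced its Hermite expansion. Following Kratz and Le\'on \cite{KL} and Estrade and Le\'on \cite{EL}, she then bounded the tail of the expansion with Arcones' inequality \cite{Arc} and treated the finite sums with the Peccati--Tudor theorem \cite{PT}. Her strong law uses the ergodic theorem, and her proof of non-degeneracy uses explicit Hermite coefficients.

Among later works, Gass \cite{Gass} obtains central limit theorems for level set volumes under weaker decay assumptions, from a Kac--Rice variance bound and the fourth moment theorem. Aza\"is, Dalmao and De Castro \cite{ADD} extend Caba\~na's method to every dimension, with limit theorems under Arcones-type conditions. There are also methods that avoid chaos expansions. Cuzick \cite{Cuz} used $m$-dependent approximations for zeros of processes, and quasi-association has been applied to excursion volumes \cite{BST} and to topological functionals \cite{McA}. The limit theorems of Meschenmoser and Shashkin for level surfaces are surveyed in \cite[Section 6]{Spo}.

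\paragraph{Main contribution of the paper.}
We prove the following statements under the hypotheses of \cite{B}. For every level $u$ and every bounded Borel function $f$ (Theorems \ref{thm:lln} and \ref{thm:clt}),
\[
J_f^{(n)}(u)\as m_f(u),\qquad 2n\big(J_f^{(n)}(u)-m_f(u)\big)\law\mathcal N(0;\Sigma_f(u)),
\]
where $m_f(u)$ is the mean and $\Sigma_f(u)$ equals the variance series of \cite{B}. For $\lambda<1$ and $|\theta|<\frac\pi2$ (Theorem \ref{thm:main}),
\[
(\widehat\lambda_n,\widehat\theta_n)\as(\lambda,\theta),\qquad
2n\big(\widehat\lambda_n-\lambda,\ \widehat\theta_n-\theta\big)\law\mathcal N(0;\Sigma_{\lambda,\theta}(u)),
\]
and $\Sigma_{\lambda,\theta}(u)$ is positive definite. The $L^2$-continuity in the level, the boundary cases, the confidence regions and the isotropy test follow as well. Borel functions are allowed because the estimators involve a discontinuous $f$. The assumption of \cite{B} that the covariance has a positive integral is not needed.

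The proof rests on three observations.
\begin{enumerate}
\item Regularizing with the Mehler kernel multiplies the correlation matrix by a scalar. All the covariances we need are therefore values of one function $\kappa$, and one bound on $\kappa$ covers short and long distances together.
\item For a regularized functional, one integration by parts reduces normality to a mean square law of large numbers.
\item In Cholesky coordinates, the means of the three observed integrals form a triangular system. This system defines the estimators, and its invertibility is also the reason why their limit law is non-degenerate.
\end{enumerate}
Apart from textbook facts, the only result we quote is Bulinskaya's lemma. We do not assume a Rice formula, an ergodic theorem or any central limit theorem. Hermite polynomials appear only in Section \ref{sec:var}, after normality has been proved.

The individual tools are known. The integration by parts is the basic step of the Malliavin--Stein method \cite{Cha,NP}, used here with the differential equation for the characteristic function, as in \cite{NOL}. Proposition \ref{prop:smooth} is an easy case of the Breuer--Major theorem \cite{BM,Arc}, which we prove directly; similar bilinear terms are studied in \cite{NNP,ADP}. Gaussian regression bounds near the diagonal are standard at equal levels \cite{AL,B}. The spectral formula for the second chaos, and its use to prove that a variance is positive, appear in \cite{B} and in general form in \cite{Gass}. Our contribution is the way these tools are combined, through the three observations above.

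\paragraph{Outline of the paper.}
Section \ref{sec:not} contains the notations and hypotheses. Section \ref{sec:reg} introduces the regularization, and Section \ref{sec:conv} proves the limit theorems for general functionals. Section \ref{sec:est} treats the estimators and Section \ref{sec:test} the isotropy test. Two classical lemmas are proved in the Appendix.

\section{Notations and hypotheses}\label{sec:not}

\subsection{Notations}

Coordinates in $\R^2$ refer to the direct orthonormal basis $(v^\star,v^{\star\star})$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, $|T|$ for the area of a set $T$, and $\sd$ for the standard deviation. The standard Gaussian densities on $\R$ and $\R^3$ are $\phi$ and $\phi_3$. The vector $N=(N_1,N_2,N_3)$ is standard Gaussian and independent of $X$, and $\bar N:=(N_1,N_2)$. The constant $C$ may change from line to line.

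\paragraph{Level functionals.}
Throughout, $f:S^1\to\R$ is a bounded Borel function and $\nu_X:=\nabla X/|\nabla X|$. For a bounded open rectangle $T$, let
\[
J_f(u):=\frac1{|T|}\int_{T\cap\{X=u\}}f(\nu_X)\ud\sigma_1 .
\]
A superscript $(n)$ indicates that $T=T_n$. Put $h_f(p):=|p|f(p/|p|)$ for $p\in\R^2\setminus\{0\}$, and $h_f(0):=0$. For a positive definite $2\times2$ matrix $\Lambda'$, let $\mathcal E_f(\Lambda')$ be the mean of $h_f$ under the law $\mathcal N(0;\Lambda')$.

\subsection{Hypotheses}

The field $Z$ is not identically zero and has $C^2$ paths. Its covariance $r_z$ satisfies
\begin{itemize}
\item[$\mathbf H$:] $r_z$ and its derivatives of orders one and two are integrable on $\R^2$ and tend to zero at infinity.
\end{itemize}
These conditions are implied by the hypotheses of \cite{B}. Dividing $X$ and $u$ by $\sqrt{r_z(0)}$ does not change the functionals, so we take $r_z(0)=1$. The covariance $r$ of $X$ also satisfies $\mathbf H$. Hence $r(t)=\int e^{i\langle t,\omega\rangle}S(\omega)\ud\omega$ for a continuous probability density $S$, and $S$ is positive on some open set. The following consequence is proved in the Appendix.

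\begin{lemma}\label{lem:nondeg}
For $t\ne0$, the Gaussian vector $(\nabla X(0),X(0),\nabla X(t),X(t))$ is non-degenerate.
\end{lemma}

In particular, the covariance matrix $\Lambda$ of $\nabla X(0)$ is positive definite. By isotropy, $\Lambda=\mu A^2$ with $\mu:=-\partial_1^2r_z(0)$. Choose $B$ with $BB^\T=\Lambda$ and put
\[
U(t):=(B^{-1}\nabla X(t),X(t)),\qquad R(t):=\E[U(0)U(t)^\T].
\]
By stationarity $X(t)$ and $\nabla X(t)$ are independent, so $U(t)$ is standard Gaussian in $\R^3$. We have $R_{33}=r$. By $\mathbf H$, the function $\|R\|$ is integrable and tends to zero at infinity. By Lemma \ref{lem:nondeg}, $\|R(t)\|<1$ for $t\neq0$.

Near the origin, $1-r(t)^2=\langle\Lambda t,t\rangle+o(|t|^2)$. Outside any neighbourhood of the origin, $1-r^2$ is bounded below by a positive constant. Since $1/|t|$ is locally integrable in the plane,
\begin{equation}\label{eq:beta}
\beta(t):=\frac{\|R(t)\|}{\sqrt{1-r(t)^2}}\quad\text{is integrable on }\R^2 .
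\end{equation}

\paragraph{Regularity of the level set.}
Bulinskaya's lemma \cite[Proposition 6.11]{AW} states that a random field $\R^2\to\R^3$ with $C^1$ paths, whose one-point densities are uniformly bounded, almost surely avoids any given point. We apply it to $U$ and the point $(0,0,u)$. Thus, for each $u$, almost surely $\nabla X\ne0$ on $\{X=u\}$. This set is then a closed $C^1$ submanifold of the plane, so it has locally finite length and $J_f(u)$ is well defined.

Finally, we write
\[
h(v):=h_f(Bv),\qquad m_f(u):=\phi(u)\,\E[h(\bar N)]=\phi(u)\,\mathcal E_f(\Lambda).
\]
Note that $|h(v)|\le C|v|$.

\section{Regularization of level functionals}\label{sec:reg}

\subsection{A covariance bound}

Let $M$ be a $3\times3$ matrix with $\|M\|<1$. Let $p_M$ be the density of a centred Gaussian vector $(Y,Y')$ such that $Y$ and $Y'$ are standard in $\R^3$ and $\E[YY'^{\,\T}]=M$. Define
\[
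\kappa(M;u,u'):=\int_{\R^2}\!\int_{\R^2}h(v)h(v')\,p_M\big((v,u),(v',u')\big)\ud v\ud v'-m_f(u)m_f(u').
\]

\begin{lemma}\label{lem:kappa}
The function $\kappa$ is continuous in $(M,u,u')$, and
\[
|\kappa(M;u,u')|\le \frac{C\,\|M\|}{\sqrt{1-M_{33}^2}},
\]
where $C$ depends only on an upper bound for $|h(v)|/|v|$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:kappa}]
If $\|M\|\le\rho<1$, the covariance matrix of $(Y,Y')$ has its eigenvalues in $[1-\rho,2]$. So $p_M(z,z')$ and its first derivatives in $M$ are bounded by $C_\rho\, e^{-(|z|^2+|z'|^2)/5}$. This gives the continuity. Since $\kappa(0;u,u')=0$, it also gives $|\kappa|\le C\|M\|$ for $\|M\|\le\frac12$.

For $\|M\|>\frac12$, it is enough to bound the double integral by $C(1-M_{33}^2)^{-1/2}$. Let $K$ be the covariance matrix of $W:=(Y_3,Y_3')$. Put $w:=(u,u')$ and $d:=w^\T K^{-1}w$. The density of $W$ at $w$ is $e^{-d/2}\big/\big(2\pi\sqrt{1-M_{33}^2}\big)$.

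Let $\eta$ be one of $Y_1,Y_2,Y_1',Y_2'$, and let $b:=\E[\eta W]$. Given $W=w$, the variable $\eta$ has variance $1-b^\T K^{-1}b\in[0,1]$ and mean $b^\T K^{-1}w$. By Cauchy--Schwarz the square of this mean is at most $d$, so $\E[\eta^2\mid W=w]\le1+d$. As $|h(v)h(v')|\le C(|v|^2+|v'|^2)$, the double integral is at most
\[
\frac{C\,(1+d)\,e^{-d/2}}{\sqrt{1-M_{33}^2}}
\]
in absolute value. The numerator is bounded for $d\ge0$.
\end{proof}

Put $c_\rho(t):=\kappa(\rho R(t);u,u)$ for $0\le\rho\le1$ and $t\ne0$. Lemma \ref{lem:kappa} gives $|c_\rho|\le C\beta$. By \eqref{eq:beta} and dominated convergence,
\begin{equation}\label{eq:L1}
c_\rho\longrightarrow c_1\quad\text{in }L^1(\R^2)\text{ as }\rho\uparrow1 .
\end{equation}

\subsection{The regularized functionals}

For $0<\tau<1$, let $P_\tau(y,\cdot)$ be the density of $\tau y+\sqrt{1-\tau^2}N$. This is the Mehler kernel. Define
\[
G_{\tau,u}(y):=\int_{\R^2}h(v)\,P_\tau(y,(v,u))\ud v,\qquad
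J_{f,\tau}(u):=\frac1{|T|}\int_TG_{\tau,u}(U(t))\ud t .
\]
Explicitly, $G_{\tau,u}(v,x)=h_\tau(v)k_\tau(x)$ for $v\in\R^2$ and $x\in\R$, where
\[
h_\tau(v):=\E\,h\big(\tau v+\sqrt{1-\tau^2}\,\bar N\big),\qquad
k_\tau(x):=\frac1{\sqrt{1-\tau^2}}\,\phi\Big(\frac{u-\tau x}{\sqrt{1-\tau^2}}\Big).
\]
So $G_{\tau,u}$ is smooth, and it and all its derivatives grow at most linearly.

Let $Y,Y'$ be jointly Gaussian standard vectors with $\E[YY'^{\,\T}]=M$, and let $N,N'$ be standard vectors independent of each other and of $(Y,Y')$. Then $\E[P_\tau(Y,z)]=\phi_3(z)$. Moreover, $\E[P_\tau(Y,z)P_{\tau'}(Y',z')]$ is the density at $(z,z')$ of
\[
\big(\tau Y+\sqrt{1-\tau^2}\,N,\ \tau'Y'+\sqrt{1-\tau'^2}\,N'\big),
\]
that is, $p_{\tau\tau'M}(z,z')$. Fubini's theorem therefore gives
\begin{equation}\label{eq:key}
\E\,G_{\tau,u}(U(t))=m_f(u),\qquad
\Cov\big(G_{\tau,u}(U(s)),G_{\tau',u'}(U(t))\big)=\kappa\big(\tau\tau'R(t-s);u,u'\big).
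\end{equation}

\begin{lemma}\label{lem:proba}
As $\tau\uparrow1$, $J_{f,\tau}(u)\to J_f(u)$ in probability.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:proba}]
Fix a path for which $\nabla X\ne0$ on $\{X=u\}$. For every continuous $g$ with compact support,
\begin{equation}\label{eq:vague}
\int g(t)\,k_\tau(X(t))\ud t\longrightarrow\int_{\{X=u\}}\frac{g}{|\nabla X|}\ud\sigma_1 .
\end{equation}
Indeed, $k_\tau$ is an approximate identity at $u$. By a partition of unity, we may assume that the support of $g$ either avoids $\{X=u\}$ or lies in an open set where $X$ and one of $t_1,t_2$ are coordinates. In the first case the integrand tends uniformly to zero. In the second, a change of variables turns the left side into $\int k_\tau(x)\big(\int_{\{X=x\}}g\,|\nabla X|^{-1}\ud\sigma_1\big)\ud x$, and the inner integral is a continuous, compactly supported function of $x$.

For a bounded Borel function $\psi$ with compact support, put
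\[
L_\tau(\psi,f):=\int\psi(t)\,G_{\tau,u}(U(t))\ud t,\qquad L(\psi,f):=\int_{\{X=u\}}\psi\,f(\nu_X)\ud\sigma_1 .
\]
If $\psi$ and $f$ are continuous, then $h_\tau\to h$ locally uniformly. Applying \eqref{eq:vague} to $g=\psi\,h_f(\nabla X)$, and to $g=|\psi|$ to control the error, we get $L_\tau(\psi,f)\to L(\psi,f)$ almost surely.

Now let $\psi_j\to\psi$ and $f_j\to f$ boundedly and pointwise, with the $\psi_j$ supported in a fixed compact set. By \eqref{eq:key}, $\E|L_\tau(\psi,f)|\le m_{|f|}(u)\int|\psi|$ for all $\tau$. By bilinearity and dominated convergence,
\[
\sup_\tau\E|L_\tau(\psi_j,f_j)-L_\tau(\psi,f)|\to0,\qquad L(\psi_j,f_j)\as L(\psi,f).
\]
Hence the property ``$L_\tau(\psi,f)\to L(\psi,f)$ in probability'' passes to such limits. It therefore holds for $\psi=\mathbf 1_T$ and continuous $f$. By the monotone class theorem, it holds for $\psi=\mathbf 1_T$ and every bounded Borel $f$.
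\end{proof}

\subsection{$L^2$-approximation and continuity in the level}

\begin{theorem}\label{thm:L2}
For each $u$,
\begin{equation}\label{eq:unif}
\varepsilon(\tau):=\sup_T\ |T|\ \E\big[(J_f(u)-J_{f,\tau}(u))^2\big]\longrightarrow0\quad\text{as }\tau\uparrow1,
\end{equation}
where the supremum is over all bounded open rectangles. Moreover, $\E J_f(u)=m_f(u)$ and
\begin{equation}\label{eq:cov}
\Cov(J_f(u),J_f(u'))=\frac1{|T|^2}\int_T\!\int_T\kappa(R(t-s);u,u')\ud s\ud t .
\end{equation}
In particular, $u\mapsto J_f(u)$ is continuous in $L^2$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:L2}]
By \eqref{eq:key},
\begin{align*}
|T|\ \E\big[(J_{f,\tau}(u)-J_{f,\tau'}(u))^2\big]
&=\frac1{|T|}\int_T\!\int_T(c_{\tau^2}-2c_{\tau\tau'}+c_{\tau'^2})(t-s)\ud s\ud t\\
&\le\|c_{\tau^2}-2c_{\tau\tau'}+c_{\tau'^2}\|_{L^1}.
\end{align*}
By \eqref{eq:L1}, the right side tends to zero as $\tau,\tau'\uparrow1$. So $J_{f,\tau}(u)$ converges in $L^2$, and its limit is $J_f(u)$ by Lemma \ref{lem:proba}. Letting $\tau'\uparrow1$ gives $\varepsilon(\tau)\le\|c_{\tau^2}-2c_\tau+c_1\|_{L^1}\to0$.

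The two moment formulas follow by integrating \eqref{eq:key} and letting $\tau=\tau'\uparrow1$, with $C\beta$ as dominating function. The same domination shows that \eqref{eq:cov} is continuous in $(u,u')$. Since $m_f$ is also continuous, the last assertion follows.
\end{proof}

\section{Convergence of general level functionals}\label{sec:conv}

The level $u$ is now fixed. Put
\[
\xi_f^{(n)}:=2n\big(J_f^{(n)}(u)-m_f(u)\big),\qquad \Sigma_f(u):=\int_{\R^2}c_1(t)\ud t .
\]
For every integrable function $c$, dominated convergence gives
\begin{equation}\label{eq:fejer}
\frac1{|T_n|}\int_{T_n}\!\int_{T_n}c(t-s)\ud s\ud t=\int\frac{|T_n\cap(T_n-t)|}{|T_n|}\,c(t)\ud t\longrightarrow\int c(t)\ud t .
\end{equation}
By \eqref{eq:cov}, it follows that $\Var\xi_f^{(n)}\to\Sigma_f(u)$.

\subsection{Almost sure convergence}

\begin{theorem}\label{thm:lln}
For every bounded Borel $f$, $\ J_f^{(n)}(u)\as m_f(u)$.
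\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:lln}]
We have $\E\sum_n\big(J_f^{(n)}(u)-m_f(u)\big)^2=\sum_n(2n)^{-2}\Var\xi^{(n)}_f<\infty$. So the series inside the expectation converges almost surely, and its terms tend to zero.
\end{proof}

\subsection{Convergence in law}

\begin{theorem}\label{thm:clt}
For every bounded Borel $f$, $\ \xi_f^{(n)}\law\mathcal N(0;\Sigma_f(u))$.
\end{theorem}

Since $\xi_f^{(n)}$ is linear in $f$, joint convergence for several functions follows by the Cram\'er--Wold device.

Call a function on $\R^3$ \emph{moderate} if it is smooth and it and all its derivatives have polynomial growth. We use the Gaussian covariance identity, whose proof is recalled in the Appendix.

\begin{lemma}\label{lem:ibp}
Let $G$ be moderate and put $w(y):=\int_0^1\E\,\nabla G\big(\rho y+\sqrt{1-\rho^2}N\big)\ud\rho$. Then $w$ is moderate, and for every moderate $\Phi$, real or complex,
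\[
\E\big[(G(N)-\E G(N))\,\Phi(N)\big]=\E\big[w(N)^\T\nabla\Phi(N)\big].
\]
\end{lemma}

\begin{proposition}\label{prop:smooth}
Let $G$ be real and moderate, and let $H_n:=\frac1{2n}\int_{T_n}\big(G(U(t))-\E G(N)\big)\ud t$. Then, for all $a\in\R$,
\[
\E\,e^{iaH_n}-e^{-a^2\Var(H_n)/2}\longrightarrow0 .
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:smooth}]
Fix $s$ and write $U(t)=R(t-s)^\T U(s)+\widetilde U(t)$, where the continuous field $\widetilde U$ is independent of $U(s)$. Given $\widetilde U$, the variable $H_n$ is a moderate function of $U(s)$, with gradient
\[
\frac1{2n}\int_{T_n}R(t-s)\nabla G(U(t))\ud t .
\]
Let $g(x)=x$ or $g(x)=e^{iax}$. Apply Lemma \ref{lem:ibp} to $\Phi=g(H_n)$, conditionally on $\widetilde U$. Taking expectations and integrating over $s\in T_n$, we obtain
\[
\E[H_n\,g(H_n)]=\E[g'(H_n)\,\Gamma_n],\qquad
\Gamma_n:=\frac1{|T_n|}\int_{T_n}\!\int_{T_n}w(U(s))^\T R(t-s)\nabla G(U(t))\ud s\ud t .
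\]
The first choice of $g$ gives $\E\Gamma_n=\Var H_n$. The second shows that $\varphi(a):=\E\,e^{iaH_n}$ satisfies $\varphi'(a)=-a\,\E[e^{iaH_n}\Gamma_n]$, so that
\[
|\varphi'(a)+a\Var(H_n)\,\varphi(a)|\le|a|\sd(\Gamma_n).
\]
Multiplying by $e^{a^2\Var(H_n)/2}$ and integrating from $0$ to $a$ yields
\[
\big|\varphi(a)-e^{-a^2\Var(H_n)/2}\big|\le\tfrac12a^2\sd(\Gamma_n).
\]

It remains to show that $\sd(\Gamma_n)\to0$. We have $\Gamma_n=\int_{\R^2}\Gamma_{n,t}\ud t$, where
\[
\Gamma_{n,t}:=\frac1{|T_n|}\int_{T_n\cap(T_n-t)}\eta_t(s)\ud s,\qquad
\eta_t(s):=w(U(s))^\T R(t)\nabla G(U(s+t)).
\]
Clearly $\sd(\Gamma_{n,t})\le C\|R(t)\|$. Fix $t$. As $|s|\to\infty$, the Gaussian vector $(U(0),U(t),U(s),U(s+t))$ converges in law to a pair of independent copies of $(U(0),U(t))$, because $R$ vanishes at infinity. Since $w$ and $\nabla G$ are continuous with polynomial growth, $\Cov(\eta_t(0),\eta_t(s))\to0$. The field $\eta_t$ is stationary, hence
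\[
\Var\Gamma_{n,t}\le\frac1{|T_n|}\int_{T_{2n}}|\Cov(\eta_t(0),\eta_t(s))|\ud s\longrightarrow0 .
\]
Minkowski's inequality and dominated convergence now give $\sd(\Gamma_n)\le\int\sd(\Gamma_{n,t})\ud t\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
Apply Proposition \ref{prop:smooth} to $G=G_{\tau,u}$. Then $\Var H_n\to\int c_{\tau^2}$ by \eqref{eq:key} and \eqref{eq:fejer}, and $\E(\xi_f^{(n)}-H_n)^2\le\varepsilon(\tau)$ by \eqref{eq:unif}. Therefore
\[
\limsup_{n\to\infty}\Big|\E\,e^{ia\xi_f^{(n)}}-e^{-\frac{a^2}2\int c_{\tau^2}}\Big|\le|a|\sqrt{\varepsilon(\tau)} .
\]
Let $\tau\uparrow1$ and use \eqref{eq:L1} and \eqref{eq:unif}.
\end{proof}

\subsection{The asymptotic variance}\label{sec:var}

For $\bk\in\mathbb N^3$, let $\widetilde H_{\bk}$ be the product of the Hermite polynomials of degrees $k_1,k_2,k_3$ in the three coordinates. We use their standard properties \cite{NP}. They form an orthogonal basis of $L^2(\phi_3)$, with squared norms $\bk!$. They satisfy $\int P_\tau(y,z)\widetilde H_{\bk}(z)\ud z=\tau^{|\bk|}\widetilde H_{\bk}(y)$. Finally, $\widetilde H_{\bk}(U(s))$ and $\widetilde H_{\bk'}(U(t))$ are orthogonal when $|\bk|\ne|\bk'|$. Put
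\[
a_f(\bk,u):=\frac1{\bk!}\int_{\R^2}h(v)\,\widetilde H_{\bk}(v,u)\,\phi_3(v,u)\ud v,\qquad
g_q:=\sum_{|\bk|=q}a_f(\bk,u)\widetilde H_{\bk},
\]
and, for $q\ge1$,
\[
b_q(t):=\E[g_q(U(0))\,g_q(U(t))],\qquad V_q:=\int_{\R^2}b_q(t)\ud t .
\]
When $B$ has columns $\sqrt\mu\,\lambda_1v_1$ and $\sqrt\mu\,\lambda_2v_2$, the sum $\sum_{q\ge1}V_q$ is the series that defines the limit variance in \cite[Section 4.2]{B}.

\begin{proposition}\label{prop:var}
\begin{enumerate}
\item We have $V_q\ge0$ and $\Sigma_f(u)=\sum_{q\ge1}V_q$.
\item If $\Sigma_f(u)=0$, then $\Lambda$ is a critical point of $\mathcal E_f$. In particular, $\Sigma_f(u)>0$ whenever $m_f(u)\neq0$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:var}]
1. Since $\phi_3(y)P_\tau(y,z)=\phi_3(z)P_\tau(z,y)$, the Hermite coefficients of $G_{\tau,u}$ are $\tau^{|\bk|}a_f(\bk,u)$. Thus $\sum_q\tau^{2q}\,\E g_q(N)^2<\infty$, and $c_{\tau^2}=\sum_{q\ge1}\tau^{2q}b_q$ by \eqref{eq:key}.

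The components of $\nabla g_q$ are combinations of Hermite polynomials of degree $q-1$, so for $G=g_q$ Lemma \ref{lem:ibp} has $w=\nabla g_q/q$. Regressing $U(t)$ on $U(0)$ as before, we get
\[
b_q(t)=q^{-1}\,\E\big[\nabla g_q(U(0))^\T R(t)\nabla g_q(U(t))\big],\qquad\text{so}\qquad|b_q(t)|\le\|R(t)\|\,b_q(0).
\]
As $b_q(0)=\E g_q(N)^2$, we may integrate term by term, and $\int c_{\tau^2}=\sum_{q\ge1}\tau^{2q}V_q$. By \eqref{eq:fejer}, each $V_q$ is a limit of variances, so $V_q\ge0$. Let $\tau\uparrow1$ and use monotone convergence and \eqref{eq:L1}.

2. We have $g_2(y)=\frac12(y^\T Dy-\tr D)$, where $D:=\int h(v)(zz^\T-\Id)\phi_3(z)\ud v$ and $z=(v,u)$. The upper left $2\times2$ block of $D$ is
\[
D':=\phi(u)\,\E\big[h(\bar N)(\bar N\bar N^\T-\Id)\big].
\]
Wick's formula gives $b_2=\frac12\tr(DRDR^\T)$. Also $R(t)=\int e^{i\langle t,\omega\rangle}\,\bar\zeta\zeta^\T S(\omega)\ud\omega$, with $\zeta=(iB^{-1}\omega,1)$. By Plancherel's theorem,
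\[
V_2=2\pi^2\int(\bar\zeta^\T D\zeta)^2S^2\ud\omega
=2\pi^2\int\big(D_{33}+\langle D'B^{-1}\omega,B^{-1}\omega\rangle\big)^2S(\omega)^2\ud\omega .
\]
If $\Sigma_f(u)=0$, then $V_2=0$. The polynomial in the last integral then vanishes on an open set, so $D'=0$. For any symmetric matrix $E$, differentiating the Gaussian density now gives
\[
\frac{\mathrm d}{\mathrm d\epsilon}\Big|_{\epsilon=0}\mathcal E_f\big(B(\Id+\epsilon E)B^\T\big)
=\tfrac12\,\E\big[h(\bar N)(\bar N^\T E\bar N-\tr E)\big]=\frac{\tr(ED')}{2\phi(u)}=0 .
\]
So $\Lambda$ is a critical point. Finally, $\mathcal E_f(s^2\Lambda)=s\,\mathcal E_f(\Lambda)$ for $s>0$, so $\mathcal E_f$ vanishes at its critical points.
\end{proof}

\section{The affinity estimators}\label{sec:est}

\subsection{The observed ratio}

For $\nu\in S^1$, let $f^\star(\nu):=\nu$ if $\langle\nu,v^\star\rangle\ge0$, and $f^\star(\nu):=-\nu$ otherwise. The statistic used in \cite{W,B} is
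\[
Q_n:=J_{f^\star}^{(n)}(u)\big/J_{\mathbf 1}^{(n)}(u)\in\R^2,
\]
where the numerator is defined coordinatewise and $\mathbf 1$ is the constant function.

Every positive definite matrix can be written uniquely as
\[
\Lambda'=\begin{pmatrix}x^2&xy\\xy&y^2+z^2\end{pmatrix},\qquad x>0,\quad y\in\R,\quad z>0,
\]
and these Cholesky coordinates are smooth. With $e_\alpha:=(\cos\alpha,\sin\alpha)$, put
\[
\ell(\Lambda'):=\frac14\int_0^{2\pi}\sqrt{\langle\Lambda'e_\alpha,e_\alpha\rangle}\ud\alpha
=\frac14\int_0^{2\pi}\sqrt{(x\cos\alpha+y\sin\alpha)^2+z^2\sin^2\alpha}\ud\alpha .
\]
The vector $p=(xN_1,\,yN_1+zN_2)$ has law $\mathcal N(0;\Lambda')$. Almost surely $h_{f^\star}(p)=p\,\mathrm{sign}(N_1)$, and $h_{\mathbf 1}(p)=|p|=\frac14\int_0^{2\pi}|\langle p,e_\alpha\rangle|\ud\alpha$. Taking expectations,
\begin{equation}\label{eq:means}
\big(\mathcal E_{f^\star}(\Lambda'),\mathcal E_{\mathbf 1}(\Lambda')\big)=\sqrt{2/\pi}\ \Theta(\Lambda'),\qquad\text{where }\ \Theta(\Lambda'):=(x,y,\ell(\Lambda')).
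\end{equation}

In our coordinates, $v_1=(\cos\theta,-\sin\theta)$ and $v_2=(\sin\theta,\cos\theta)$. Put
\[
I(\lambda):=\int_0^{\pi/2}\sqrt{\cos^2\alpha+\lambda^2\sin^2\alpha}\ud\alpha,\qquad
\Lambda_{\lambda,\theta}:=\frac{v_1v_1^\T+\lambda^2v_2v_2^\T}{I(\lambda)^2}.
\]
Since $\ell$ is invariant under rotations, $\ell(\Lambda_{\lambda,\theta})=1$. Reading off the first column of $\Lambda_{\lambda,\theta}$, we find $\Theta(\Lambda_{\lambda,\theta})=(F(\lambda,\theta),1)$, where
\[
F(\lambda,\theta):=\frac1{I(\lambda)}\left(\sqrt{\cos^2\theta+\lambda^2\sin^2\theta},\ \frac{(\lambda^2-1)\sin\theta\cos\theta}{\sqrt{\cos^2\theta+\lambda^2\sin^2\theta}}\right)
\]
is Wschebor's function. The matrix $\Lambda=\mu A^2$ is a positive multiple of $\Lambda_{\lambda,\theta}$, and $\Theta(s^2\Lambda')=s\,\Theta(\Lambda')$. So Theorem \ref{thm:lln} and \eqref{eq:means} give
\begin{equation}\label{eq:Qlim}
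Q_n\as m_{f^\star}(u)/m_{\mathbf 1}(u)=F(\lambda,\theta).
\end{equation}

\subsection{Inversion of $F$}

Let $\mathcal D:=\{(x,y):x>0,\ x^2+y^2<1\}$ and $p_0:=(\frac2\pi,0)$.

\begin{proposition}\label{prop:diffeo}
\begin{enumerate}
\item The map $\Theta$ is a smooth diffeomorphism from the positive definite matrices onto $\{(x,y,l):x>0,\ l>\sqrt{x^2+y^2}\}$.
\item The map $F$ sends $]0,1]\times(\R/\pi\mathbb Z)$ onto $\mathcal D$, and $\lambda$ is a continuous function of $F(\lambda,\theta)$. We have $F(\lambda,\theta)=p_0$ if and only if $\lambda=1$. Moreover, $F$ is a smooth diffeomorphism from $]0,1[\,\times(\R/\pi\mathbb Z)$ onto $\mathcal D\setminus\{p_0\}$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:diffeo}]
1. For fixed $(x,y)$, we have $\partial\ell/\partial z>0$, and $\ell$ increases from $\sqrt{x^2+y^2}$ to $+\infty$ as $z$ runs over $]0,\infty[$. So $(x,y,z)\mapsto(x,y,\ell)$ is a bijection onto the stated set, with nonzero Jacobian.

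2. By the spectral theorem, the matrices $\Lambda_{\lambda,\theta}$ are exactly the positive definite matrices with $\ell=1$. By part 1, the range of $F$ is therefore $\mathcal D$, and $F(\lambda,\theta)=p$ is equivalent to $\Lambda_{\lambda,\theta}=\Theta^{-1}(p,1)$. Thus $\lambda^2$ is the ratio of the eigenvalues of $\Theta^{-1}(p,1)$, which is continuous in $p$. This ratio equals one only for the matrix $(2/\pi)^2\Id$, that is, for $p=p_0$. For $p\ne p_0$ the eigenvalues are simple. They and the leading eigenline, which determines $\theta$ modulo $\pi$, then depend smoothly on $p$.
\end{proof}

\subsection{Convergence of the estimators}

When $Q_n\in\mathcal D\setminus\{p_0\}$, the estimator $(\widehat\lambda_n,\widehat\theta_n)$ is the unique solution of $F(\widehat\lambda_n,\widehat\theta_n)=Q_n$ in $]0,1[\,\times\,]-\frac\pi2,\frac\pi2]$. When $Q_n=p_0$, we take $\widehat\lambda_n=1$ and any $\widehat\theta_n$. These are the estimators of \cite{W,B}. By \eqref{eq:Qlim}, almost surely $Q_n$ is defined and lies in $\mathcal D$ for all large $n$, so the convention adopted in the remaining cases does not matter.

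\begin{proposition}\label{prop:ratio}
For every $\lambda\in\,]0,1]$, there is a positive definite matrix $\Sigma^\star(u)$ such that
\[
2n\,\big(Q_n-F(\lambda,\theta)\big)\law\mathcal N(0;\Sigma^\star(u)).
\]
It is given by $a^\T\Sigma^\star(u)\,a=\Sigma_{f_a}(u)/m_{\mathbf 1}(u)^2$ for $a\in\R^2$, where $f_a:=\langle a,f^\star-F(\lambda,\theta)\rangle$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:ratio}]
The variance $\Sigma_f(u)$ is a quadratic form in $f$, so the formula defines a symmetric matrix. By \eqref{eq:Qlim}, $m_{f_a}(u)=0$, and hence
\[
2n\,\langle a,Q_n-F(\lambda,\theta)\rangle=\xi_{f_a}^{(n)}\big/J^{(n)}_{\mathbf 1}(u).
\]
Theorems \ref{thm:lln} and \ref{thm:clt}, Slutsky's lemma and the Cram\'er--Wold device give the convergence.

Let $a\ne0$. By \eqref{eq:means}, $\mathcal E_{f_a}$ is the composition of the diffeomorphism $\Theta$ with the nonzero linear form
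\[
(x,y,l)\mapsto\sqrt{2/\pi}\,\big(a_1x+a_2y-\langle a,F(\lambda,\theta)\rangle\,l\big).
\]
So it has no critical point, and $\Sigma_{f_a}(u)>0$ by Proposition \ref{prop:var}.
\end{proof}

\begin{theorem}\label{thm:main}
For every $\lambda\in\,]0,1]$, we have $\widehat\lambda_n\as\lambda$. If $\lambda<1$ and $|\theta|<\frac\pi2$, then also $\widehat\theta_n\as\theta$, and
\[
2n\big(\widehat\lambda_n-\lambda,\ \widehat\theta_n-\theta\big)\law\mathcal N(0;\Sigma_{\lambda,\theta}(u)),\qquad
\Sigma_{\lambda,\theta}(u):=C_{\lambda,\theta}\,\Sigma^\star(u)\,C_{\lambda,\theta}^\T,
\]
where $C_{\lambda,\theta}$ is the inverse of the Jacobian matrix of $F$ at $(\lambda,\theta)$. The matrix $\Sigma_{\lambda,\theta}(u)$ is positive definite. The same conclusions hold for $\lambda<1$ and $\theta=\frac\pi2$, provided that $\widehat\theta_n-\theta$ is reduced modulo $\pi$ to $]-\frac\pi2,\frac\pi2]$.
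\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consistency follows from \eqref{eq:Qlim} and Proposition \ref{prop:diffeo}. If $\lambda<1$, the map $F^{-1}$ is smooth near $F(\lambda,\theta)$, with invertible differential $C_{\lambda,\theta}$. Apply the delta method to Proposition \ref{prop:ratio}.
\end{proof}

\section{The isotropic case and the test of isotropy}\label{sec:test}

\subsection{The limit law of $\widehat\lambda_n$ when $\lambda=1$}

\begin{corollary}\label{cor:iso}
If $\lambda=1$, then $2n(1-\widehat\lambda_n)\law\pi\sqrt{\gamma_1^2+\gamma_2^2/4}$, where $(\gamma_1,\gamma_2)$ has law $\mathcal N(0;\Sigma^\star(u))$.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor:iso}]
Since $I(1-\epsilon)=\frac\pi2-\frac\pi4\epsilon+O(\epsilon^2)$, we have, uniformly in $\vartheta$,
\[
F(1-\epsilon,\vartheta)-p_0=\frac\epsilon\pi\,(\cos2\vartheta,\ -2\sin2\vartheta)+O(\epsilon^2).
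\]
For the norm $|p|_*:=\pi\sqrt{p_1^2+p_2^2/4}$, this gives $|Q_n-p_0|_*=(1-\widehat\lambda_n)\big(1+O(1-\widehat\lambda_n)\big)$. Now use $\widehat\lambda_n\as1$ and Proposition \ref{prop:ratio}.
\end{proof}

\subsection{Confidence regions and the test}

As in \cite{B}, suppose now that $r_z$ is known. Then $\Sigma^\star(u)$ is a known function of $A$, which we write $\Sigma^\star(u,A)$. Define, for $n$ large,
\[
\widehat A_n:=\left[\frac1\mu\,\Theta^{-1}\Big(\frac{\sqrt{\pi/2}}{\phi(u)}\big(J^{(n)}_{f^\star}(u),J^{(n)}_{\mathbf 1}(u)\big)\Big)\right]^{1/2},\qquad
\widehat s_n:=\frac{J_{\mathbf 1}^{(n)}(u)}{\phi(u)\sqrt{\pi\mu/2}},
\]
\[
\widehat\Sigma_n:=C_{\widehat\lambda_n,\widehat\theta_n}\Sigma^\star(u,\widehat A_n)\,C_{\widehat\lambda_n,\widehat\theta_n}^\T,\qquad
\Xi_n:=(2n\,\widehat s_n)^2\,(Q_n-p_0)^\T\,\Sigma^\star(u,\Id)^{-1}(Q_n-p_0).
\]

\begin{corollary}\label{cor:test}
\begin{enumerate}
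\item If $\lambda<1$ and $|\theta|<\frac\pi2$, then $2n\,\widehat\Sigma_n^{-1/2}\big(\widehat\lambda_n-\lambda,\ \widehat\theta_n-\theta\big)^\T\law\mathcal N(0;\Id)$.
\item If $\lambda=1$, then $\Xi_n\law\chi_2^2$. If $\lambda<1$, then $\Xi_n/n^2$ converges almost surely to a positive constant. Rejecting isotropy for large $\Xi_n$ is therefore a consistent test.
\end{enumerate}
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor:test}]
Take $B=\sqrt\mu\,A$. Then $R(t)=R_Z(At)$, where $R_Z$ is the matrix function $R$ for the field $Z$. Hence
\[
\Sigma_{f_a}(u)=\frac1{\det A}\int\kappa(R_Z(t);u,u)\ud t ,
\]
and $A$ enters $\kappa$ only through $h(v)=h_{f_a}(\sqrt\mu\,Av)$. Along a sequence $A_j\to A$, these functions converge almost everywhere and are bounded by $C|v|$. So $\kappa$ converges pointwise, and by Lemma \ref{lem:kappa} and dominated convergence, $\Sigma^\star(u,A)$ is continuous in $A$. Replacing $A$ by $sA$ multiplies $h$ and $m_{\mathbf 1}(u)$ by $s$, and $\det A$ by $s^2$. Thus $\Sigma^\star(u,sA)=s^{-2}\Sigma^\star(u,A)$.

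By Theorem \ref{thm:lln}, \eqref{eq:means} and Proposition \ref{prop:diffeo}, $\widehat A_n\as A$. Likewise, $\widehat s_n$ converges almost surely to a positive constant, equal to $s$ when $A=s\,\Id$. The two limit laws follow from Theorem \ref{thm:main}, Proposition \ref{prop:ratio} and Slutsky's lemma. The behaviour of $\Xi_n$ for $\lambda<1$ follows from \eqref{eq:Qlim}, since then $F(\lambda,\theta)\ne p_0$.
\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:nondeg}]
The variance of $a_0X(0)+\langle a,\nabla X(0)\rangle+b_0X(t)+\langle b,\nabla X(t)\rangle$ is
\[
\int\big|a_0+i\langle a,\omega\rangle+(b_0+i\langle b,\omega\rangle)\,e^{i\langle t,\omega\rangle}\big|^2S(\omega)\ud\omega .
\]
If it is zero, the entire function inside the modulus vanishes on an open subset of $\R^2$, and hence identically. For $t\ne0$, the function $e^{i\langle t,\omega\rangle}$ is not rational in $\omega$. So $b_0=0$ and $b=0$, and then $a_0=0$ and $a=0$.
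\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ibp}]
Differentiation under the integral shows that $w$ is moderate. Write $P_\rho G(y):=\E\,G(\rho y+\sqrt{1-\rho^2}N)$. For $0<\rho<1$, differentiating and integrating by parts in $N$ gives
\[
\partial_\rho P_\rho G(y)=\langle y,P_\rho\nabla G(y)\rangle-\rho\,P_\rho\Delta G(y)
=\langle y,P_\rho\nabla G(y)\rangle-\dv(P_\rho\nabla G)(y).
\]
Integrating over $\rho$ yields $G-\E G(N)=\langle y,w\rangle-\dv w=-\phi_3^{-1}\dv(\phi_3w)$. Multiply by $\Phi\,\phi_3$ and integrate by parts on $\R^3$.
\end{proof}

\end{document}
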